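# Morse index one solutions and positive solutions of homogeneous Schrödinger systems are scalar-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masaki proved that the least-action solutions of $-\Delta u+u=\nabla W(u)$ on $\mathbb R^d$, with $W$ homogeneous of subcritical degree $p$, are constant vectors times the scalar ground state. We prove this for every solution of Morse index one, provided $d\ne2$ or $p\le 8+4\sqrt2$. It fails for index two. For all $d$ and all subcritical $p$, we prove it for radial solutions of index at most $d$, and for all positive solutions of irreducible cooperative systems. The last result extends the recent solution of Sirakov's conjecture from two cubic equations to any number of equations with general homogeneous nonlinearity.

## 1. Introduction

Let $d,m\ge1$ and $2<p<2^*$, where $2^*=2d/(d-2)$ for $d\geq 3$ and $2^*=\infty$ otherwise. Unless stated otherwise, $W\in C^2(\mathbb R^m)$ satisfies $W(t\zeta)=t^pW(\zeta)$ for $t\geq0$. No sign or symmetry of $W$ is assumed. A *solution* is a nonzero $u\in H^1(\mathbb R^d;\mathbb R^m)$ satisfying
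$$-\Delta u+u=\nabla W(u).\tag{1}$$
Masaki's system [M, Assumption 1] is the case $\mathbb R^m=\mathbb C^N$, $W=-g/p$, with the frequency scaled to $1$.

Write $\|\cdot\|$ for the $H^1$ norm. The action and the Nehari manifold are
$$\mathcal S(u)=\tfrac12\|u\|^2-\int W(u),\qquad \mathcal N=\Big\{u\neq0:\ \|u\|^2=p\int W(u)\Big\}.$$
The *Morse index* of a solution is the maximal dimension of a subspace of $H^1(\mathbb R^d;\mathbb R^m)$ on which
$$q(\phi)=\|\phi\|^2-\int D^2W(u)[\phi,\phi]$$
is negative definite. It is always at least one.

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{p-1}$, and let $\mathbb S$ be the unit sphere of $\mathbb R^m$. For $e\in\mathbb S$ with $W(e)>0$ and $y\in\mathbb R^d$, put
$$U_{e,y}=(pW(e))^{-1/(p-2)}\,e\,Q(\cdot-y).$$
This function solves (1) exactly when $e$ is a critical point of $W|_{\mathbb S}$. We call such solutions *scalar-type*; they are also called synchronized. Equivalently, they are the functions $\xi Q(\cdot-y)$ with $\nabla W(\xi)=\xi\ne0$.

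### Previous results

**Ground states.** The main theorem of [M] says that the least-action solutions are exactly the $U_{e,y}$ for which $e$ is a global maximum point of $W|_{\mathbb S}$, provided the maximum is positive. Otherwise there are no solutions. Correia [C1, C2] had obtained such characterizations for power-type couplings. These proofs compare a minimizer with a competitor that need not be close to it, so they require global minimality. Symmetry results under Morse index bounds are known for cooperative systems with convexity assumptions [DGP].

**Positive solutions.** Consider the cubic system
$$-\Delta u_i+u_i=\sum_{j=1}^m a_{ij}u_j^2u_i,\qquad a_{ij}=a_{ji}\ge0,\quad d\le3.\tag{2}$$
For $m=2$, Sirakov [S] conjectured that the synchronized solution is the only positive one. Wei and Yao [WY] settled the cases of strong coupling and of $d=1$. Chen, Liu, Wei and Yang [CLWY] completed the proof in 2026, using a cancellation that depends on the two-component cubic structure.

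For general $m$, Byeon, Heo and Wang [BHW] proved synchronization when $A=(a_{ij})$ has exactly one positive eigenvalue and no zero row. They describe the question as largely open for $m\geq3$. Uniqueness for a quadratic system is studied in [CW].

### New results

**Theorem 1.** *Assume that $d\neq2$, or that $d=2$ and $p\le8+4\sqrt2$.*

*(a) A solution has Morse index one if and only if it equals some $U_{e,y}$, where $W(e)>0$ and $e$ is a critical point of $W|_{\mathbb S}$ with negative semidefinite Hessian.*

*(b) The local minimizers of $\mathcal S$ on $\mathcal N$ are exactly the $U_{e,y}$ for which $W(e)>0$ and $e$ is a local maximum point of $W|_{\mathbb S}$.*

Ground states minimize $\mathcal S$ on $\mathcal N$ [M], so they have index one. Theorem 1 therefore replaces global minimality in Masaki's theorem by its second-order necessary condition. It covers every concrete system in [M].

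The index hypothesis is optimal. For $W=(|\zeta_1|^p+|\zeta_2|^p)/p$ and $y\ne0$, the solution $(Q,Q(\cdot-y))$ has index two and is not scalar-type.

The next two theorems hold for all $d\geq1$ and all $2<p<2^*$. When $d=1$, radial means even.

**Theorem 2.** *Let $u$ be a radial solution that is not scalar-type. Then $q(\phi)<0$ for some $\phi$ that is odd in $x_1$, and $u$ has Morse index at least $d+1$.*

In the next theorem, $W$ need only be defined on the open cone $\mathcal C=(0,\infty)^m$.

**Theorem 3.** *Let $W\in C^2(\mathcal C)$ be homogeneous of degree $p$. Assume that, for some constant $C$ and all $\zeta\in\mathcal C$:*

* *(C1) $-C|\zeta|^{p-2}\zeta_i\le\partial_iW(\zeta)\le C|\zeta|^{p-1}$ for every $i$;*
* *(C2) $\partial_i\partial_jW(\zeta)\geq0$ for $i\ne j$, and the matrix $D^2W(\zeta)$ is irreducible.*

*Then the solutions of (1) with all components positive are exactly the functions $\xi Q(\cdot-y)$ with $y\in\mathbb R^d$, $\xi\in\mathcal C$ and $\nabla W(\xi)=\xi$.*

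There is no assumption on the action or the index here. The example above shows that irreducibility cannot be dropped.

**Corollary 4.** *Let $A=(a_{ij})$ be symmetric and irreducible, with $a_{ij}\geq0$ for $i\neq j$ and arbitrary diagonal. Then every positive $H^1$ solution of*
$$-\Delta u_i+u_i=\sum_j a_{ij}u_j^{p/2}u_i^{p/2-1},\qquad 1\le i\le m,$$
*is scalar-type. For $p=4$, the positive solutions are exactly*
$$u_i=\sqrt{c_i}\,Q(\cdot-y),\qquad c\in\mathcal C,\quad Ac=(1,\dots,1)^T.$$
*In that case, if a positive solution exists, it is unique up to translation if and only if $\det A\ne0$.*

This is Theorem 3 for $W=\frac1p\sum a_{ij}(\zeta_i\zeta_j)^{p/2}$. A reducible system splits into irreducible blocks, each with its own centre. So Corollary 4 settles the synchronization question for (2) on $\mathbb R^d$, with no spectral condition on $A$. On other domains synchronization can fail [BHW].

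**The case left open.** For $d=2$ and $p>8+4\sqrt2\approx13.66$, we obtain Theorem 1 only for radial solutions. We do not know whether nonradial solutions of index one exist in that range.

**Method.** We test $q$ with weighted derivatives of $u/Q$. When the results are summed over the coordinate directions, $W$ drops out. What remains is a quadratic form in $\nabla(u/Q)$ whose coefficients depend only on $Q$.

## 2. Preliminaries

Throughout,
$$k=p-2,\qquad \varepsilon=p-\tfrac{kd}2,\qquad r=|x|,\qquad \nu=x/r,\qquad V=Q^k.$$
Subcriticality means exactly that $\varepsilon>0$.

We use the following classical facts [Ca, GNN, K]. The function $Q$ is unique and smooth, $Q'<0$ for $r>0$, $Q=O(e^{-r})$, and $-Q'/Q\to1$ as $r\to\infty$. It attains
$$\sigma=\inf_{\varphi\in H^1(\mathbb R^d)\setminus\{0\}}\|\varphi\|^2/\|\varphi\|_{L^p}^2 .$$

Every solution of (1) belongs to $C^2\cap W^{3,s}$ for $2\le s<\infty$, and decays exponentially together with its first two derivatives. This is the standard bootstrap and comparison argument of [Ca, Theorem 8.1.1], together with interior estimates.

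Let $L=-\Delta+1-D^2W(u)$, and write $q(\cdot,\cdot)$ for the associated bilinear form. Homogeneity and translation invariance give
$$Lu=-k\nabla W(u),\qquad L\partial_ju=0,\qquad p\int W(u)=\|u\|^2.\tag{3}$$
In particular $q(u)=-k\|u\|^2<0$. Hence, if $u$ has index one,
$$q(u,\phi)=0\quad\Longrightarrow\quad q(\phi)\geq0.\tag{4}$$

We arrange this orthogonality by choosing the origin, as in the balancing argument of Hersch [H].

**Lemma 5.** *Let $u$ be a solution. Let $a\in C([0,\infty))$ satisfy $a(r)/r^\theta\to c>0$ as $r\to\infty$, for some $\theta\ge0$. After a translation of $u$,*
$$\int W(u)\,a(r)\,\nu_j\,dx=0\qquad(1\le j\le d).$$

*Proof.* Put $\tilde a(r)=\int_0^ra$ and $B(y)=\int W(u(x))\,\tilde a(|x-y|)\,dx$. By dominated convergence, $B\in C^1(\mathbb R^d)$ and
$$\frac{B(y)}{|y|^{1+\theta}}\to\frac{c}{1+\theta}\int W(u)>0\qquad\text{as }|y|\to\infty.$$
So $B$ has a minimum point. Move that point to the origin. ∎

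## 3. Inequalities for the scalar ground state

Define
$$f=-Q'/Q,\qquad \gamma=f/r,\qquad \delta=\gamma-f'=-r\gamma',\qquad h=-\nabla\log Q=f\nu.$$
The function $\gamma$ is smooth and even in $r$. The matrix $H=(\partial_ih_j)$ equals $\gamma I-\delta\,\nu\otimes\nu$. The equation for $Q$ reads
$$\operatorname{div}h=d\gamma+r\gamma'=f^2-1+V.\tag{5}$$

**Lemma 6.** *For all $r\geq0$ we have $\gamma>0$ and*
$$0\le\delta\le\tfrac k2f^2,\qquad \delta<d\gamma.$$

*Proof.* The function $Q'^2-Q^2+\frac2pQ^p$ has derivative $-2(d-1)Q'^2/r\le0$ and tends to zero, so it is nonnegative. By (5),
$$Q^2(d\gamma-\delta)=Q'^2-Q^2+Q^p>0.$$
This proves $\delta<d\gamma$. In particular $\gamma(0)>0$, and so $\gamma>0$ everywhere.

The other inequalities follow from a sign argument of the kind used with generalized Pohozaev identities [SW].

*Claim.* Suppose that $F\in C^1([0,\infty))$ vanishes at $0$ and at $\infty$. Suppose that $F'=aB$, where $a>0$ on $(0,\infty)$ and $B$ is nonincreasing on each interval where $F<0$. Then $F\geq0$.

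Indeed, a component of $\{F<0\}$ would contain points $s<t$ with $F'(s)<0<F'(t)$. Then $B(s)<0<B(t)$, a contradiction.

Let $\mu=r^{d+1}Q^2$, so that $\mu'/\mu=(d+1)/r-2r\gamma$. Differentiating (5) gives
$$r\gamma''+(d+1)\gamma'=2r\gamma^2+2r^2\gamma\gamma'-kr\gamma V,$$
that is,
$$(-\mu\gamma')'=\mu\gamma\,(kV-2\gamma).\tag{6}$$
By (5), $\gamma'$ is bounded, so $-\mu\gamma'$ vanishes at $0$ and $\infty$. Where $-\mu\gamma'<0$, the function $kV-2\gamma$ is decreasing. The claim yields $\gamma'\le0$, which is $\delta\geq0$.

Equation (5) also gives
$$(\mu r\gamma^2)'=\mu\gamma\big[(d+2)\gamma+2(r\gamma'-f^2)\big]=\mu\gamma\big[(2-d)\gamma+2V-2\big].$$
Combining this with (6), we get
$$\Big(\mu\big(\gamma'+\tfrac k2r\gamma^2\big)\Big)'=\mu\gamma\,(\varepsilon\gamma-k).$$
Since $\varepsilon>0$ and $\gamma'\le0$, the last factor is nonincreasing. The claim yields $\gamma'+\frac k2r\gamma^2\geq0$, which is $\delta\le\frac k2f^2$. ∎

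## 4. The second variation identity

Fix $\theta\in(0,1]$ and put
$$\psi=\gamma^{-\theta},\qquad b=\psi'/\psi=\theta\delta/f.$$
The function $\psi$ is smooth and positive on $\mathbb R^d$, and $\psi/r^\theta\to1$ at infinity. Lemma 6 gives
$$b^2\le\tfrac k2\theta^2\delta,\qquad 0\le b\le d/r.\tag{7}$$

For a solution $u$, define the $\mathbb R^m$-valued functions
$$v=u/Q,\qquad z_j=Q\,\partial_jv=\partial_ju+h_ju,\qquad \phi_j=\psi z_j.$$
Write
$$|z|^2=\sum_j|z_j|^2,\qquad z_r=\sum_j\nu_jz_j,\qquad |z_\tau|^2=|z|^2-|z_r|^2\geq0.$$
The tangential part $|z_\tau|^2$ vanishes if $u$ is radial or if $d=1$. If $z\equiv0$, then $u=\xi Q$ is scalar-type.

The functions $h$, $H$ and $\Delta h$ are bounded. Hence $z_j$, $\nabla z_j$ and $\Delta z_j$ decay exponentially. In particular $\phi_j\in H^1$, and all boundary terms at infinity below vanish.

**Proposition 7.** *For every solution $u$,*
$$\sum_{j=1}^dq(\phi_j)=-\int\psi^2\big(\Lambda_r|z_r|^2+\Lambda_\tau|z_\tau|^2\big),\tag{8}$$
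*where*
$$\Lambda_r=\varepsilon\gamma+kf^2-2\delta+\tfrac k2(2\theta-1)\delta-b^2,\qquad
\Lambda_\tau=\varepsilon\gamma+kf^2-\tfrac k2(2\theta-1)\delta-b^2.$$
*These coefficients satisfy*
$$\Lambda_r\geq\varepsilon\gamma-\tfrac k2(1-\theta)^2\delta,\qquad
\Lambda_\tau\geq\varepsilon\gamma+\big[2-\tfrac k2(\theta^2+2\theta-1)\big]\delta.\tag{9}$$
*Moreover,*
$$q(u,\phi_j)=-k\int W(u)\,\psi\,(pf-b)\,\nu_j.\tag{10}$$

*Proof.* Since $h$ is a gradient, (5) gives
$$\Delta h_j=\partial_j\operatorname{div}h=2\sum_iH_{ij}h_i-kVh_j.$$
Using (3), we obtain
$$
\begin{aligned}
Lz_j=L(h_ju)&=-kh_j\nabla W(u)-2\sum_iH_{ij}\partial_iu-(\Delta h_j)u\\
&=-2\sum_iH_{ij}z_i+kh_j\big(Vu-\nabla W(u)\big).
\end{aligned}
$$
On the other hand,
$$\operatorname{div}(Q^2\nabla v)=Q\Delta u-u\Delta Q=Q\big(Vu-\nabla W(u)\big).$$
Integration by parts gives $q(\psi z_j)=\int\big(\psi^2z_j\cdot Lz_j+|\nabla\psi|^2|z_j|^2\big)$. Therefore, with $Y=\psi^2h$,
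$$\sum_jq(\phi_j)=\int\psi^2\big[(b^2-2\gamma)|z|^2+2\delta|z_r|^2\big]+k\int(Y\cdot\nabla v)\cdot\operatorname{div}(Q^2\nabla v).\tag{11}$$

Integrate the last term by parts twice. The boundary integrands are $O(|Y||z|^2)$, so
$$
\begin{aligned}
\int(Y\cdot\nabla v)\cdot\operatorname{div}(Q^2\nabla v)
&=-\int Q^2\sum_{i,j}\partial_iY_j\,\partial_iv\cdot\partial_jv+\frac12\int\operatorname{div}(Q^2Y)|\nabla v|^2\\
&=\int\Big[-\sum_{i,j}\partial_iY_j\,z_i\cdot z_j+\big(\tfrac12\operatorname{div}Y-h\cdot Y\big)|z|^2\Big].
\end{aligned}
$$
Since $bf=\theta\delta$, we have
$$(\partial_iY_j)=\psi^2\big(\gamma I+(2\theta-1)\delta\,\nu\otimes\nu\big),\qquad h\cdot Y=\psi^2f^2.$$
The last integral thus equals
$$\int\psi^2\Big[\Big(\big(\tfrac d2-1\big)\gamma+\tfrac12(2\theta-1)\delta-f^2\Big)|z|^2-(2\theta-1)\delta|z_r|^2\Big].$$
Substitution into (11) gives (8). The bounds (9) follow from $kf^2\geq2\delta$ and (7).

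Finally, (3) and Euler's identity give
$$q(u,\phi_j)=-k\int\psi\,\nabla W(u)\cdot z_j=-k\int\psi\big(\partial_j[W(u)]+ph_jW(u)\big).$$
One more integration by parts gives (10). ∎

**Proof of Theorem 2.** Take $\theta=1$. Since $u$ is radial and not scalar-type, $|z_\tau|^2\equiv0$ and $z\not\equiv0$. By (8) and (9),
$$\sum_jq(\phi_j)\le-\varepsilon\int\psi^2\gamma|z|^2<0.$$
The form $q$ is invariant under $O(d)$, and $\phi_j=\nu_j\psi\,(u'+fu)$. So the numbers $q(\phi_j)$ are equal, and each is negative.

The function $\phi_j$ is odd in $x_j$ and even in the other variables. Hence $u,\phi_1,\dots,\phi_d$ are pairwise $q$-orthogonal. They span a space of dimension $d+1$ on which $q$ is negative definite. ∎

## 5. Solutions of Morse index one

For $d\geq3$ we first prove radial symmetry. We use conformal vector fields on the spheres $|x|=r$, as in Xin's instability theorem for harmonic maps [X].

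**Proposition 8.** *If $d\geq3$, every solution of index one is radial about some point.*

*Proof.* By Lemma 5 with $a=1$, we may assume that $\int W(u)\nu_j=0$ for all $j$. Let $\nabla_\nu$ and $\Delta_\nu$ be the gradient and the Laplacian on $S^{d-1}$. Put
$$X_j=\nabla_\nu\nu_j\cdot\nabla_\nu=r\partial_j-\nu_j\,x\cdot\nabla,\qquad \chi_j=X_ju.$$
The coefficients of $X_j$ are Lipschitz, so $\chi_j\in H^1$. We also have $\sum_j\nu_jX_j=0$ and $\sum_j|\chi_j|^2=|\nabla_\nu u|^2$.

Since $\Delta_\nu\nu_j=-(d-1)\nu_j$, integration by parts on spheres gives
$$q(u,\chi_j)=-k\int X_j[W(u)]=-k(d-1)\int W(u)\nu_j=0.$$
By (4), $q(\chi_j)\geq0$.

On $S^{d-1}$, the Hessian of $\nu_j$ is $-\nu_j$ times the metric, and the Ricci tensor is $d-2$ times the metric. The polarized Bochner formula therefore gives
$$\Delta_\nu X_ju-X_j\Delta_\nu u=-2\nu_j\Delta_\nu u+(d-3)X_ju.$$
The field $X_j$ commutes with the radial part of $\Delta$. Applying it to (1), we find
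$$L\chi_j=r^{-2}\big(2\nu_j\Delta_\nu u-(d-3)\chi_j\big)\quad\text{on }\mathbb R^d\setminus\{0\}.\tag{12}$$

Multiply (12) by $\chi_j$, sum over $j$, and integrate. There is no boundary term at the origin, because $\chi_j=O(r)$ and $\nabla\chi_j=O(1)$. Since $\sum_j\nu_j\chi_j=0$, we get
$$0\le\sum_jq(\chi_j)=-(d-3)\int r^{-2}|\nabla_\nu u|^2.$$
If $d\geq4$, then $u$ is radial.

If $d=3$, then $q(\chi_j)=0$ for each $j$. The form $q$ is nonnegative on $Z=\{\phi:q(u,\phi)=0\}$, and $\chi_j\in Z$. By the Cauchy–Schwarz inequality, $\chi_j$ is $q$-orthogonal to $Z$. It is also $q$-orthogonal to $u$, and $H^1=Z\oplus\mathbb Ru$. Hence $L\chi_j=0$ for every $j$. Now (12) gives $\Delta_\nu u=0$, so $u$ is constant on each sphere. ∎

### Proof of Theorem 1(a)

Let $u$ have index one. If $d\geq3$, then $u$ is scalar-type by Proposition 8 and Theorem 2.

If $d=1$, take $\theta=1$. There is no tangential part, and $\Lambda_r\geq\varepsilon\gamma>0$.

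If $d=2$, take $\theta=2-\sqrt2$. Then $\varepsilon=2$ and
$$(1-\theta)^2=3-2\sqrt2,\qquad\theta^2+2\theta-1=3(3-2\sqrt2).$$
The hypothesis $k\le6+4\sqrt2$ says that $\frac k2(3-2\sqrt2)\le1$. By (9) and Lemma 6,
$$\min(\Lambda_r,\Lambda_\tau)\geq2\gamma-\delta>0.$$

In both cases, (7) shows that $a=\psi(pf-b)$ satisfies $a/r^\theta\to p$. By Lemma 5 and (10), we can translate $u$ so that $q(u,\phi_j)=0$ for all $j$. Then (4) and (8) force $z\equiv0$, so $u$ is scalar-type.

It remains to determine when a scalar-type solution $u=\xi Q=U_{e,0}$ has index one. Diagonalizing $D^2W(\xi)$ splits $q$ into the scalar forms
$$q_\lambda(\varphi)=\|\varphi\|^2-\lambda\int V\varphi^2,$$
one for each eigenvalue $\lambda$.

The vector $\xi$ is an eigenvector with eigenvalue $p-1$. The form $q_{p-1}$ has index one, because $Q$ attains $\sigma$. Since $Q>0$ solves $(-\Delta+1)Q=VQ$, we have $q_\lambda\geq0$ if and only if $\lambda\le1$. Thus $u$ has index one if and only if $D^2W(\xi)\le I$ on $e^\perp$.

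The Hessian of $W|_{\mathbb S}$ at $e$ is the restriction to $e^\perp$ of
$$D^2W(e)-pW(e)I=pW(e)\big(D^2W(\xi)-I\big).$$
This proves (a). ∎

### Proof of Theorem 1(b)

On the open cone $\{\int W(u)>0\}$, consider the $C^2$ functional
$$R(u)=\|u\|^2\Big(p\int W(u)\Big)^{-2/p}.$$
It is constant on rays. Each ray meets $\mathcal N$ in one point, which depends continuously on the ray. On $\mathcal N$ we have $\mathcal S=\frac{k}{2p}R^{p/k}$. So a point of $\mathcal N$ locally minimizes $\mathcal S|_{\mathcal N}$ if and only if it locally minimizes $R$.

Let $u\in\mathcal N$ be such a point. The equation $R'(u)=0$ is (1). For $\phi$ orthogonal to $u$ in $H^1$,
$$R(u+t\phi)=R(u)\big(1+t^2q(\phi)/\|u\|^2+o(t^2)\big).$$
Hence $u$ has index one, and $u=U_{e,y}$ by (a). Since $R(e'Q(\cdot-y))=\sigma(pW(e'))^{-2/p}$ for $e'\in\mathbb S$ near $e$, the point $e$ is a local maximum point of $W|_{\mathbb S}$.

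Conversely, let $e$ be a local maximum point, possibly degenerate, with $c=W(e)>0$. Let $u=U_{e,y}$. Choose $\alpha\in(0,\pi/4)$ so that $W\le c$ on the cap of angular radius $2\alpha$ about $e$. Define $T:\mathbb R^m\to\mathbb R^2$ by $T(0)=0$ and
$$T(\zeta)=|\zeta|\big(\cos\beta(\zeta),\sin\beta(\zeta)\big),\qquad \beta(\zeta)=\min\{(\angle(\zeta,e)-\alpha)_+,\alpha\}.$$
This map preserves lengths and does not increase angles, so it is $1$-Lipschitz. Moreover,
$$W(\zeta)\le c\,T_1(\zeta)^p+C|\zeta|^kT_2(\zeta)^2.\tag{13}$$
When $\angle(\zeta,e)\le2\alpha$, this follows from $1-\cos^p\beta\le\frac p2\sin^2\beta$. Otherwise it follows from $T_2(\zeta)=|\zeta|\sin\alpha$.

Let $\tilde u$ be close to $u$ in $H^1$, and put $w=T(\tilde u)$. Then $\|w\|\le\|\tilde u\|$, and $\|w_1\|_{L^p}$ is close to $\|u\|_{L^p}>0$. Wherever $w_2\neq0$, we have $\angle(\tilde u,e)>\alpha$, and hence $|\tilde u|\sin\alpha\le|\tilde u-u|$. By (13) and the Hölder and Sobolev inequalities,
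$$\frac1c\int W(\tilde u)\le\|w_1\|_{L^p}^p+C\|\tilde u-u\|^k\|w_2\|_{L^p}^2.$$
For $\|\tilde u-u\|$ small, concavity of $s\mapsto s^{2/p}$ now gives
$$\Big(\frac1c\int W(\tilde u)\Big)^{2/p}\le\|w_1\|_{L^p}^2+\|w_2\|_{L^p}^2\le\sigma^{-1}\|\tilde u\|^2.$$
Thus $R(\tilde u)\geq\sigma(pc)^{-2/p}=R(u)$. ∎

## 6. Positive solutions: proof of Theorem 3

The listed functions are solutions by homogeneity. Conversely, let $u$ be a solution with positive components.

**Step 1: all components are comparable to $Q$.** By (C1), $|\nabla W(u)|\le C|u|^{p-1}$. The usual bootstrap and comparison argument shows that $u\in W^{2,s}$ for $2\le s<\infty$ and that $u$ decays exponentially. Put $\rho=\sum_iu_i$. By (C1) again, for some $c>0$,
$$(-\Delta+1-Ce^{-cr})\rho\le0,\qquad(-\Delta+1+Ce^{-cr})u_i\geq0.$$
The strong maximum principle gives $u_i>0$ everywhere.

Fix $0<\kappa<\min(c,k)$. As $r\to\infty$,
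$$(-\Delta+1)\big[Q(1\mp e^{-\kappa r})\big]=\pm\big(\kappa^2+2\kappa+o(1)\big)e^{-\kappa r}Q.$$
So, outside a large ball, $Q(1-e^{-\kappa r})$ is a supersolution for the first operator above, and $Q(1+e^{-\kappa r})$ is a subsolution for the second. Both operators have positive zeroth-order coefficient there. The maximum principle gives
$$C^{-1}Q\le u_i\le CQ\quad\text{on }\mathbb R^d.$$

Thus $u$ takes values in a convex cone $K=\{\zeta\in\mathcal C:\zeta_i\le C'\zeta_j\text{ for all }i,j\}$. Multiply $W$ by a cutoff that is homogeneous of degree zero, equals $1$ near $K$, and whose restriction to $\mathbb S$ is smooth and compactly supported in $\mathcal C$. Since $p>2$, the product extends by zero to a $C^2$ homogeneous function on $\mathbb R^m$. The regularity statements of Section 2 and Theorem 2 therefore apply to $u$. Below, $W$ is evaluated only on $K$.

**Step 2: $u$ is radial and nonincreasing.** This is the moving plane method [GNN, BS]. We give the argument under our hypotheses.

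On $\Sigma_\lambda=\{x_1>\lambda\}$, put $u^\lambda(x)=u(2\lambda-x_1,x_2,\dots,x_d)$ and $w=u-u^\lambda$. Then
$$-\Delta w_i+w_i=\sum_jc_{ij}w_j,\qquad c_{ij}=\int_0^1\partial_i\partial_jW(u^\lambda+sw)\,ds,\tag{14}$$
with $c_{ij}\geq0$ for $i\neq j$.

Let $E_\lambda\subset\Sigma_\lambda$ be the set where some $w_i$ is positive. Since $u^\lambda$ takes values in $K$, on $E_\lambda$ we have $|u^\lambda|\le C|u|$, and so $|c_{ij}|\le C|u|^k$. Testing (14) with $w_i^+$ and summing gives
$$\|w^+\|_{H^1(\Sigma_\lambda)}^2\le\sum_{i,j}\int_{E_\lambda} c_{ij}w_i^+w_j^+\le C_0\|u\|_{L^p(E_\lambda)}^k\|w^+\|_{H^1(\Sigma_\lambda)}^2,$$
where $C_0$ is independent of $\lambda$. Hence $E_\lambda$ is empty whenever $C_0\|u\|^k_{L^p(E_\lambda)}<1$. This holds for all large $\lambda$.

Let $\lambda_0$ be the infimum of those $\lambda$ such that $E_{\lambda'}$ is empty for all $\lambda'\geq\lambda$. It is finite, because $u$ is positive and decays. At $\lambda=\lambda_0$ we have $w_i\le0$ for all $i$. By the strong maximum principle, each $w_i$ is either identically zero or strictly negative.

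If all were strictly negative, then $\mathbf 1_{E_\lambda}\to0$ almost everywhere as $\lambda\to\lambda_0$. So $E_\lambda$ would be empty for all $\lambda$ near $\lambda_0$, contradicting the definition of $\lambda_0$. Thus $I=\{i:w_i\equiv0\}$ is nonempty.

For $i\in I$ and $j\notin I$, equation (14) forces $c_{ij}=0$, and hence $\partial_i\partial_jW(u)=0$ on $\Sigma_{\lambda_0}$. By irreducibility, $I=\{1,\dots,m\}$.

So $u$ is symmetric about $\{x_1=\lambda_0\}$, and $\partial_1u_i\le0$ on $\Sigma_{\lambda_0}$. The same argument applies in every direction. Each hyperplane of symmetry contains the barycentre of $|u|^2$. After a translation, $u$ is therefore radial with nonincreasing components.

**Step 3: $q\geq0$ on functions odd in $x_1$.** On $\Sigma_0$, the function $\eta=-\partial_1u$ solves $L\eta=0$. Its components are nonnegative and not identically zero. By (C2) and the strong maximum principle, they are positive.

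For $\phi\in C_c^\infty(\Sigma_0;\mathbb R^m)$, write the $i$-th component of $\phi$ as $\eta_is_i$. Testing the $i$-th equation of $L\eta=0$ with $\eta_is_i^2$ gives the Picone identity
$$q(\phi)=\sum_i\int\eta_i^2|\nabla s_i|^2+\sum_{i<j}\int(\partial_i\partial_jW)(u)\,\eta_i\eta_j(s_i-s_j)^2\geq0.$$
By density, $q\geq0$ on $H_0^1(\Sigma_0;\mathbb R^m)$. Since $u$ is even in $x_1$, it follows that $q(\phi)\geq0$ for every $\phi\in H^1$ that is odd in $x_1$.

By Theorem 2, $u=\xi Q$. Positivity gives $\xi\in\mathcal C$, and (1) gives $\nabla W(\xi)=\xi$. ∎
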